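\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\FF}{\mathcal F}
\newcommand{\ehr}{\operatorname{ehr}}

\title{A short proof of Ehrhart positivity for positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Zhang showed that the Ehrhart coefficients of a paving positroid
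are positive, and Li and Shao then obtained nonnegativity for all integral
polypositroids. We give a short elementary proof of both results, with
strict positivity throughout. Lattice points are counted one partial sum
at a time, and each sum over an interval is replaced by an integral plus
two endpoint values with nonnegative weights. An induction based on the
geometric series shows that this replacement leaves the total unchanged.
\end{abstract}

\section{Introduction}

Let $P\subset\R^n$ be a \emph{lattice polytope}, that is, a polytope with
vertices in $\Z^n$, and let $d=\dim P$. By a theorem of
Ehrhart~\cite{Ehrhart}, there is a polynomial of degree $d$, the
\emph{Ehrhart polynomial} of $P$, such that
\[
 \ehr_P(t)=|tP\cap\Z^n|
\]
for all positive integers $t$. We call $P$ \emph{Ehrhart positive} when all
$d+1$ of its coefficients are positive.

This property holds for hypersimplices~\cite{FerroniHyp}, and for the base
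polytopes of rank-two matroids~\cite{FJS}, lattice path
matroids~\cite{FMP}, and series-parallel matroids~\cite{LiShaoSP}. It fails
for some order polytopes~\cite{LiuTsuchiya} and for some matroid base
polytopes~\cite{FerroniNot}. Further examples of both kinds are collected
in~\cite{LiuSurvey}.

Write $[n]=\{1,\ldots,n\}$. For $S\subseteq[n]$, let $\one_S$ be its
indicator vector and put $x(S)=\sum_{i\in S}x_i$. The \emph{base polytope}
$P(M)$ of a matroid $M$ on $[n]$ is the convex hull of the vectors $\one_B$
over all bases $B$, and $\ehr_M$ stands for $\ehr_{P(M)}$. Following
Postnikov~\cite{Postnikov}, a matroid of rank $r$ is a \emph{positroid} if
it is represented by a real $r\times n$ matrix with no negative maximal
minor. We need only two facts about these objects.
\begin{itemize}
\item Each edge of a matroid base polytope is parallel to a difference
$e_i-e_j$ of unit vectors \cite[Theorem~4.1]{GGMS}.
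\item If $M$ is a positroid of rank $r$, then $P(M)$ is cut out by
$x([n])=r$ and upper bounds on the sums $x(S)$ over cyclic intervals $S$
of $[n]$ \cite[Proposition~5.6]{ARW}.
\end{itemize}

Recent work on positroids has been guided by the following statement.

\begin{conjecture}[Ferroni--Jochemko--Schr\"oter {\cite[Conjecture~6.3]{FJS}}]
The base polytope of any positroid is Ehrhart positive.
\end{conjecture}

Liu and Zhang \cite[Theorem~1.2]{LiuZhang} proved it for \emph{paving}
positroids, those with no circuit of size less than the rank. Li and Shao
\cite[Theorem~1.1]{LiShao} then settled the conjecture by showing that all
integral polypositroids have nonnegative Ehrhart coefficients. Our purpose
is to give a short proof of the theorem of Liu and Zhang. The argument has
no use for the paving hypothesis, so we omit it.

\begin{theorem}\label{thm:main}
Let $M$ be a positroid, paving or not, and let $d=\dim P(M)$. Then
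\[
 \ehr_M(t)=\sum_{k=0}^d c_kt^k\qquad\text{with } c_0,c_1,\ldots,c_d>0.
\]
\end{theorem}

The idea is as follows. In the coordinates $y_v=x_1+\cdots+x_v$, the number
$\ehr_M(t)$ is an iterated sum in which each $y_v$ runs over the multiples
of $1/t$ in an interval $[L,U]$ determined by the earlier coordinates. We
replace each of these sums by the functional
\begin{equation}\label{eq:rule}
 g\longmapsto t\int_L^U g(s)\,ds+m(U)\,g(U)+(1-m(L))\,g(L),
 \qquad m(s)=2\operatorname{dist}(s,\Z).
\end{equation}
Since $0\le m\le1$, the outcome is a polynomial in $t$ with nonnegative
coefficients. We prove that it is exactly $\ehr_M(t)$. The same proof covers
integral polypositroids.

The closest earlier work is \cite{LiuZhang,LiShao}. The idea of periodic,
equidistributed endpoint weights is taken from Liu and Zhang. For $U=L+1$,
the functional \eqref{eq:rule} is their coordinate operator with profile
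$1-m$, and our functions $E_z$ are modelled on their resolvent kernel
\cite[Sections~3.2 and~3.3]{LiuZhang}. Both earlier proofs translate
generating functions into kernels of operators, impose the interval
constraints by truncation, and then show that the resulting boundary
corrections are nonnegative. Liu and Zhang combine the constraints through
the disjointness of the forbidden regions of a paving matroid. Li and Shao
use a cancellation over interval partitions and a volume estimate. Here
\eqref{eq:rule} is applied to the fibers of the polytope itself, so no
kernels, truncations, or corrections arise. We also borrow two classical
devices. The sum over jumps in \eqref{eq:Lambda} imitates Hadwiger's
construction of the Euler characteristic (see \cite[Section~I.7]{Barvinok}),
and we count with generic exponential weights before specializing, as one
does with Brion's formula~\cite{Brion}.

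Section~\ref{sec:geometry} splits the upper and lower boundaries of the
polytope into products of smaller polytopes of the same kind.
Section~\ref{sec:integrals} deforms \eqref{eq:rule} into a functional that
obeys the formula for a geometric series, and compares iterated integrals
with iterated sums. Section~\ref{sec:main} removes the deformation and finds
a positive term in each degree.

\section{The geometry of positroids in partial sums}\label{sec:geometry}

For $y\in\R^q$ we put $y_0=0$ unless another value is specified. We allow
$q=0$, in which case $\R^q$ is a point. The indicator function of a set $K$
is written $\chi_K$. If $K\subset\R^q$ and $q\ge1$, then $K'\subset\R^{q-1}$
denotes the projection that forgets the last coordinate.

\begin{definition}
A nonempty polytope $P\subset\R^q$ is a \emph{polypositroid} if
\begin{itemize}
\item[(A)] it is cut out by finitely many inequalities $y_j-y_i\le a$ with
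$0\le i,j\le q$ and $a\in\Z$;
\item[(B)] each of its edges is parallel to $\one_I$ for an interval
$I\subseteq[q]$.
\end{itemize}
\end{definition}

These are the integral polypositroids of Lam and Postnikov~\cite{LP},
written in partial sums. Condition (A) makes every vertex a lattice point,
because the inequalities that are tight at a vertex must link every index
to $0$. Both conditions pass to nonempty faces.

\begin{lemma}\label{lem:positroid}
Let $M$ be a positroid on $[q+1]$. The map $y_v=x_1+\cdots+x_v$
$(1\le v\le q)$ sends $P(M)$ to a polypositroid with the same dimension and
the same Ehrhart polynomial.
\end{lemma}

\begin{proof}
Let $r$ be the rank. For each integer $t$, the map is an affine bijection
from the hyperplane $x([q+1])=tr$ to $\R^q$ that matches lattice points. On
$P(M)$, a sum over a cyclic interval equals $y_j-y_i$ or $r+y_j-y_i$, and
its maximum is an integer. This gives (A). For $i<j$, the vector $e_i-e_j$
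is sent to $\one_{\{i,\ldots,j-1\}}$, which gives (B).
\end{proof}

For $Q\subset\R^p$ and $R\subset\R^s$, define
\[
 Q*R=\{y\in\R^{p+s}:(y_1,\ldots,y_p)\in Q,\
                   (y_{p+1}-y_p,\ldots,y_{p+s}-y_p)\in R\}.
\]
The next lemma is a form of the familiar splitting of a face of a base
polytope into a restriction and a contraction.

\begin{lemma}\label{lem:product}
Let $F\subset\R^q$ be a polypositroid on which $y_q-y_p$ is constant, where
$0\le p<q$. Then $F'=Q*R$ for some polypositroids $Q\subset\R^p$ and
$R\subset\R^{q-1-p}$.
\end{lemma}

\begin{proof}
Use $\alpha=(y_1,\ldots,y_p)$ and $\beta=(y_{p+1}-y_p,\ldots,y_{q-1}-y_p)$
as coordinates on $F$, and let $Q$ and $R$ be their ranges. If an edge of
$F$ has direction $\one_I$, then $I$ contains both or neither of $p$ and
$q$. So either $I=\{i,\ldots,q\}$ with $i\le p$, or $I$ lies below $p$, or
$I$ lies strictly between $p$ and $q$. In the coordinates $(\alpha,\beta)$,
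every edge therefore has direction $(\one_J,0)$ or $(0,\one_J)$ for an
interval $J$.

Take linear functions $f(\alpha)$ and $g(\beta)$, and a vertex of $F$ that
maximizes $f+g$. Along each edge at this vertex one of $f,g$ is constant, so
neither increases. Hence the vertex maximizes $f$ and $g$ separately. Thus
$F$ and $Q\times R$ have the same support function, and they coincide. This
proves that $F'=Q*R$ and that $Q$ and $R$ satisfy (B).

Finally, let $(\alpha^*,\beta^*)$ be a vertex of $F$, which is a lattice
point. Substituting $\beta=\beta^*$ in the inequalities of $F$ gives a
description of $Q$ of the form (A). Substituting $\alpha=\alpha^*$ gives
one of $R$.
\end{proof}

Let $P\subset\R^q$ satisfy (A), with $q\ge1$. Its fiber over $y\in P'$ is an
interval $[L(y),U(y)]$, where $L$ is a maximum and $U$ is a minimum of
finitely many functions $y_p+a$ with $0\le p<q$ and $a\in\Z$. The projection
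$P'$ is cut out by $L\le U$ and the inequalities not involving $y_q$, so it
again satisfies (A).

\begin{lemma}\label{lem:boundary}
Let $P\subset\R^q$ be a polypositroid with $q\ge1$, and let $h$ be $L$ or
$U$. There are finitely many signs $\varepsilon_k$, integers $a_k$, indices
$0\le p_k<q$, and polypositroids $Q_k\subset\R^{p_k}$,
$R_k\subset\R^{q-1-p_k}$ such that
\[
 \chi_{P'}(y)\,G(h(y))
   =\sum_k\varepsilon_k\,\chi_{Q_k*R_k}(y)\,G(y_{p_k}+a_k)
\]
for every $y\in\R^{q-1}$ and every function $G:\R\to\R$.
\end{lemma}

\begin{proof}
Write $h$ as the maximum or minimum of functions $f_1,\ldots,f_N$ of the
form $y_p+a$. For nonempty $J\subseteq[N]$, let $F_J$ be the face of $P$ on
which $y_q=f_i$ for all $i\in J$. A point $y\in P'$ lies in $F_J'$ exactly
when $J$ is contained in the nonempty set $\{i:f_i(y)=h(y)\}$. By
inclusion-exclusion,
\[
 \chi_{P'}(y)\,G(h(y))
   =\sum_{\emptyset\ne J\subseteq[N]}(-1)^{|J|-1}
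                 \chi_{F_J'}(y)\,G(f_{\min J}(y)).
\]
Now apply Lemma~\ref{lem:product} to each nonempty $F_J$, with the index $p$
that occurs in $f_{\min J}$.
\end{proof}

\begin{example}\label{ex:octahedron}
For the uniform matroid $U_{2,4}$, the polypositroid $P$ is
\[
 0\le y_1\le1,\qquad y_1\le y_2\le y_1+1,\qquad
 \max(1,y_2)\le y_3\le\min(2,y_2+1).
\]
For $h=U$ the sum has three terms. The triangles $P'\cap\{y_2\le1\}$ and
$P'\cap\{y_2\ge1\}$, on which $U=y_2+1$ and $U=y_0+2$ respectively, are
added, and their common edge is subtracted.
\end{example}

\section{Geometric series and periodic integrals}\label{sec:integrals}

Throughout this section, $t$ is a fixed positive integer.

\subsection{One variable}

Let $z\ne w$ be positive reals and let $L\le U$ be multiples of $1/t$. The
formula for a geometric series reads
\begin{equation}\label{eq:geometric}
 \sum_{s\in[L,U]\cap t^{-1}\Z}G(s)=\frac{zG(U)-wG(L)}{z-w},
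 \qquad G(s)=\frac{z^{ts}}{w^{ts}}.
\end{equation}
We construct a continuous analogue with the same right-hand side.

The function $m(s)=2\operatorname{dist}(s,\Z)$ is continuous and has period
one. For continuous $f$, the integral of $f(m(s))$ over a period is
$\int_0^1f(x)\,dx$. For $z>0$, put
\[
 b_z(s)=1+(z-1)m(s)>0,\qquad
 E_z(s)=b_z(s)\exp\left(t\int_0^s\frac{z-1}{b_z(x)}\,dx\right).
\]
The integral of $(z-1)/b_z$ over a period is $\log z$, so
\begin{equation}\label{eq:shift}
 E_z(s+1)=z^tE_z(s).
\end{equation}
The function $E_z$ will play the part of $z^{ts}$.

Let $\FF_q$ be the span of the functions $g\chi_K$, where $K\subset\R^q$ is
a polytope and $g$ is continuous on $K$. A function $f\in\FF_1$ has
one-sided limits $f(s\pm)$ and finitely many discontinuities. Hence
\begin{equation}\label{eq:Lambda}
 \Lambda_zf=t\int_\R\frac{zf(s)}{b_z(s)^2}\,ds
 +\sum_{s\in\R}\frac{zm(s)\bigl(f(s)-f(s+)\bigr)
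                 +(1-m(s))\bigl(f(s)-f(s-)\bigr)}{b_z(s)}
\end{equation}
defines a linear functional on $\FF_1$. For $L\le U$ and $g$ continuous on
$[L,U]$, it gives
\begin{equation}\label{eq:interval}
 \Lambda_z\bigl(g\chi_{[L,U]}\bigr)=t\int_L^U\frac{zg(s)}{b_z(s)^2}\,ds
   +\frac{zm(U)}{b_z(U)}\,g(U)+\frac{1-m(L)}{b_z(L)}\,g(L).
\end{equation}
At $z=1$ this is \eqref{eq:rule}.

\begin{lemma}\label{lem:series}
Let $z\ne w$ be positive reals and let $G=E_z/E_w$. For all real $L\le U$,
\[
 \Lambda_z\bigl(G\chi_{[L,U]}\bigr)=\frac{zG(U)-wG(L)}{z-w}.
\]
\end{lemma}

\begin{proof}
Write $G=Xb_z/b_w$, where $X$ is the quotient of the two exponentials. Then
\[
 \frac1X\frac{dX}{ds}=t\left(\frac{z-1}{b_z}-\frac{w-1}{b_w}\right)
                     =\frac{t(z-w)}{b_zb_w},
\]
so the integral term of \eqref{eq:interval} equals $z(X(U)-X(L))/(z-w)$.
Adding the endpoint terms, we obtain
\[
 \Lambda_z\bigl(G\chi_{[L,U]}\bigr)
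 =\left(\frac z{z-w}+\frac{zm(U)}{b_w(U)}\right)X(U)
  -\left(\frac z{z-w}-\frac{1-m(L)}{b_w(L)}\right)X(L).
\]
The identities $b_w+(z-w)m=b_z$ and $zb_w-(z-w)(1-m)=wb_z$ finish the proof.
\end{proof}

\subsection{Several variables}

Write $\Lambda_z^{(v)}$ for $\Lambda_z$ acting on the variable $y_v$. The
endpoints of the fibers of a polytope $K$ are continuous on $K'$, being a
maximum and a minimum of affine functions. By \eqref{eq:interval},
$\Lambda_z^{(v)}$ is therefore a linear map from $\FF_v$ to $\FF_{v-1}$.

Given positive reals $z_1,\ldots,z_{q+1}$, put $G_{i,j}=E_{z_i}/E_{z_j}$.
For a polypositroid $P\subset\R^q$ and $u\in\R$, define
\begin{align*}
 S_P(z_1,\ldots,z_{q+1})
   &=\sum_{y\in P\cap t^{-1}\Z^q}\ \prod_{v=1}^q(z_v/z_{v+1})^{ty_v},\\
 T_P(u;z_1,\ldots,z_{q+1})
   &=\Lambda_{z_1}^{(1)}\cdots\Lambda_{z_q}^{(q)}
     \left[\chi_P(y_1-u,\ldots,y_q-u)\prod_{v=1}^qG_{v,v+1}(y_v)\right].
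\end{align*}

\begin{proposition}\label{prop:compare}
If $z_1,\ldots,z_{q+1}$ are distinct, then for every $u\in\R$,
\[
 T_P(u;z_1,\ldots,z_{q+1})=G_{1,q+1}(u)\,S_P(z_1,\ldots,z_{q+1}).
\]
\end{proposition}

\begin{proof}
We use induction on $q$. For $q=0$ both sides are $1$. Let $q\ge1$, and let
$G$ be any function with $G(s+1)=(z_q/z_{q+1})^tG(s)$. Applying
Lemma~\ref{lem:boundary} to both $U$ and $L$, we get
\begin{equation}\label{eq:split}
 \chi_{P'}(y)\,\frac{z_qG(U(y))-z_{q+1}G(L(y))}{z_q-z_{q+1}}
     =\sum_k\gamma_k\,\chi_{Q_k*R_k}(y)\,G(y_{p_k}),
\end{equation}
where the real numbers $\gamma_k$ and the data $p_k,Q_k,R_k$ do not depend
on $G$.

\smallskip\noindent\emph{The sum.}
In $S_P$, sum over $y_q$ by \eqref{eq:geometric}, and use \eqref{eq:split}
with $G(s)=(z_q/z_{q+1})^{ts}$. In a term with $p_k=p$, take the differences
$y_v-y_p$ for $p<v<q$ as new variables. The sum then factors, and we find
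\begin{equation}\label{eq:recurrence}
 S_P(z_1,\ldots,z_{q+1})=\sum_k\gamma_k\,
   S_{Q_k}(z_1,\ldots,z_{p_k},z_{q+1})\,S_{R_k}(z_{p_k+1},\ldots,z_q).
\end{equation}

\smallskip\noindent\emph{The integral.}
In $T_P$, evaluate $\Lambda_{z_q}^{(q)}$ by Lemma~\ref{lem:series}. By
\eqref{eq:shift}, we may use \eqref{eq:split} with $G(s)=G_{q,q+1}(u+s)$, at
the point $(y_1-u,\ldots,y_{q-1}-u)$. Setting $y_0=u$ and dropping the index
$k$, we see that the $k$th term is $\gamma_k$ times
\[
 \chi_Q(y_1-u,\ldots,y_p-u)\,\chi_R(y_{p+1}-y_p,\ldots,y_{q-1}-y_p)\,
 G_{q,q+1}(y_p)\prod_{v=1}^{q-1}G_{v,v+1}(y_v).
\]
The functionals in $y_{q-1},\ldots,y_{p+1}$ act only on $\chi_R$ and on the
factors with $v>p$. By induction, they produce
\[
 T_R(y_p;z_{p+1},\ldots,z_q)=G_{p+1,q}(y_p)\,S_R(z_{p+1},\ldots,z_q).
\]
If $p\ge1$, the three factors at $y_p$ now telescope:
\[
 G_{p,p+1}\,G_{p+1,q}\,G_{q,q+1}=G_{p,q+1}.
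\]
The remaining functionals therefore produce $S_R(z_{p+1},\ldots,z_q)$ times
\[
 T_Q(u;z_1,\ldots,z_p,z_{q+1})=G_{1,q+1}(u)\,S_Q(z_1,\ldots,z_p,z_{q+1}),
\]
again by induction. If $p=0$, we reach the same value because $S_Q=1$ and
$G_{1,q}(u)G_{q,q+1}(u)=G_{1,q+1}(u)$. Summing over $k$ shows that $T_P$ is
$G_{1,q+1}(u)$ times the right-hand side of \eqref{eq:recurrence}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The integral formula}

Let $P\subset\R^q$ be a polypositroid and let $u\in\R$. For $0\le v\le q$,
let $K_v$ be the projection of $P+(u,\ldots,u)$ to the first $v$
coordinates. For $v\ge1$, let $[L_v,U_v]$ be the fiber of $K_v$ over a point
$y\in K_{v-1}$. Define functions $g_v$ on $K_v$ by $g_q=1$ and
\begin{equation}\label{eq:g}
 g_{v-1}(y)=t\int_{L_v}^{U_v}g_v(y,s)\,ds
            +m(U_v)\,g_v(y,U_v)+(1-m(L_v))\,g_v(y,L_v).
\end{equation}
Since $K_0$ is a point, $g_0$ is simply a polynomial in $t$.

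\begin{proposition}\label{prop:formula}
For every $u\in\R$, we have $\ehr_P(t)=g_0$.
\end{proposition}

\begin{proof}
Fix a positive integer $t$. By \eqref{eq:interval}, each step in the
computation of $T_P$ turns a function that is jointly continuous in
$y\in K_v$ and the parameters $z_i>0$ into such a function on $K_{v-1}$. So
both sides of Proposition~\ref{prop:compare} are continuous in the $z_i$,
and the identity persists at $z_1=\cdots=z_{q+1}=1$. There all $G_{i,j}$
equal $1$, so $T_P=g_0$ and $S_P=|P\cap t^{-1}\Z^q|=\ehr_P(t)$. The two
polynomials thus agree at all positive integers.
\end{proof}

\begin{example}[Example~\ref{ex:octahedron}, continued]
Take $u=0$. Then $g_2=ty_2+1+m(y_2)$ for $y_2\le1$, and
$g_2=t(2-y_2)+1-m(y_2)$ for $y_2\ge1$. The next step gives
$g_1(0)=\frac12t^2+\frac32t+1$ and
$\int_0^1g_1(s)\,ds=\frac23t^2+\frac32t+\frac56$. Hence
\[
 \ehr_{U_{2,4}}(t)=t\int_0^1g_1(s)\,ds+g_1(0)
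                  =\frac23t^3+2t^2+\frac73t+1.
\]
\end{example}

\subsection{Strict positivity}

\begin{proposition}\label{prop:positive}
Every polypositroid $P$ is Ehrhart positive.
\end{proposition}

\begin{proof}
Take $u=1/2$, and expand $g_0$ by choosing one of the three summands of
\eqref{eq:g} for each $v$. A term with $k$ integrations is $t^k$ times a
nonnegative number. It suffices to find one positive term for each
$0\le k\le\dim P$.

The dimensions of $K_0,\ldots,K_q$ rise from $0$ to $\dim P$ in steps of
zero or one. Choose $j$ with $\dim K_j=k$, and let $J$ be the set of the $k$
indices $v\le j$ with $\dim K_v>\dim K_{v-1}$. For the other indices
$v\le j$, the fibers $[L_v,U_v]$ are single points. Thus $K_j$ projects
bijectively onto a $k$-dimensional polytope $\Omega\subset\R^J$.

Choose the integral for $v\in J$, and the upper endpoint $y_v=U_v$ for all
$v\in[q]\setminus J$. The resulting term is
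\[
 t^k\int_\Omega\ \prod_{v\in[q]\setminus J}m(y_v)\ \prod_{v\in J}dy_v,
\]
where for $k=0$ the integral means evaluation at the single point. The
successive projections of $P$ satisfy (A), so each $U_v$ differs by an
integer from $1/2$ or from an earlier coordinate. Consequently, if none of
the integration variables is an integer, then no $y_v$ is an integer. Since
$m$ vanishes only on $\Z$, the integrand is positive almost everywhere, and
the term is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the ground set is empty, then $P(M)$ is a point and $\ehr_M(t)=1$.
Otherwise, combine Lemma~\ref{lem:positroid} with
Proposition~\ref{prop:positive}.
\end{proof}

\begin{remark}
Condition (A) makes each fiber endpoint an integer translate of a single
earlier coordinate, so that \eqref{eq:shift} applies. Condition (B) enters
only through Lemma~\ref{lem:product}. Neither can be dropped, since the
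counterexamples of \cite{LiuTsuchiya} satisfy (A), and those of
\cite{FerroniNot} satisfy (B) in partial sums.
\end{remark}

\end{document}
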